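\documentclass{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\En}[1]{\mathcal{E}_n^{\langle #1 \rangle}}
\newcommand{\Sn}{\mathfrak{S}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\Hom}{\operatorname{Hom}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\title{An asymptotic description of multivariate diagonal harmonics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Diagonal harmonics, polarization operators, Tesler matrices, Delta Conjecture, colored partitions}\begin{document}

\begin{abstract}
The multivariate diagonal harmonics of F.~Bergeron are generated from the Vandermonde determinant by derivatives and polarizations in $d$ sets of $n$ variables. For $d=2$ their Hilbert series is a weighted sum over Tesler matrices. We describe the space asymptotically when $d$ is large. Our main result is that polarization operators of small order act without any relations until they have used up almost all of the available degree. We deduce that the dimension is $n!\exp((1+o(1))\pi n\sqrt{d/3})$ whenever $d \to \infty$ and $d = o(n^2)$. We also locate the Schur functions which occur in Bergeron's character, bound their multiplicities on both sides by numbers of tableaux, and show that the character has $\exp((1+o(1))\frac32(\zeta(3)/4)^{1/3}n^{4/3})$ terms.
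\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

Take $d$ sets of $n$ commuting variables, and let $\Delta$ be the Vandermonde determinant in one of the sets. The space of \emph{multivariate diagonal harmonics} $\En{d}$ is the smallest $\Q$-vector space of polynomials which
\begin{enumerate}
\item contains $\Delta$,
\item is closed under all partial derivatives, and
\item is closed under $\sum_i u_i \partial_{v_i}^r$ for any two sets $u, v$ and any $r \geq 1$.
\end{enumerate}
This is a module for $\GL_d \times \Sn_n$. Its character has the form
\begin{align*}
\E_n = \sum_{\mu \vdash n} \sum_{\lambda} c_{\lambda,\mu}\, s_\lambda(q_1, \ldots, q_d)\, s_\mu(z)
\end{align*}
with coefficients that do not depend on $d$, and every term is already visible when $d = n-1$ \cite{bergeron-modules}. For example,
\begin{align*}
\E_3 = s_3(z) + (s_1 + s_2)(q)\, s_{21}(z) + (s_{11} + s_3)(q)\, s_{111}(z) .
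\end{align*}

For $d=2$, Haiman proved that $\En{2}$ is isomorphic to the diagonal coinvariant ring and has character $\nabla e_n$ and dimension $(n+1)^{n-1}$ \cite{haiman-vanishing}. Haglund wrote its Hilbert series as a sum over Tesler matrices \cite{haglund}. Wilson \cite{wilson} extended this sum to arbitrary hook sums in order to reach the functions $\Delta'_{e_a} e_n$ of the Delta Conjecture \cite{hrw}, both versions of which have since been proved \cite{dm, bhmps, theta}. Bergeron proposed that all of these functions are shadows of the single character $\E_n$: skewing $\E_n$ by $e_b$ in the $q$ variables and keeping two of those variables should give $\Delta'_{e_{n-1-b}} e_n$ \cite[Conjecture 1]{bergeron-modules}. From this point of view the underlying problem is to describe $\E_n$ itself.

Previous work on this problem is limited to small $n$, small degree, or special shapes. Bergeron tabulated $\E_n$ for $n \leq 6$ \cite{bergeron-modules}. For $d=3$ the dimension $2^n(n+1)^{n-2}$ was conjectured \cite{haiman-conjectures, bpr}, and \cite{bergeron-modules} records that no comparable formula is known for larger $d$. Ercan recently proved Bergeron's conjectures on hook components and on the number of rows of $\lambda$, together with a product formula, proposed in \cite{bergeron-coinvariant}, in degrees up to about $n/2$ \cite{ercan}. The top degree of $\En{d}$, however, is
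\begin{align*}
N = \binom{n}{2} .
\end{align*}
We are not aware of a published asymptotic formula for $\dim \En{d}$ with $d \geq 3$ and $n \to \infty$.

After collecting notation in Section \ref{sec:background}, we prove our main result in Section \ref{sec:free}. It concerns the commuting operators which polarize one fixed set of variables into the others. A product of such operators kills $\Delta$ if their orders add up to more than $N$. We show that this is nearly the only relation: the products in which every order is at most $s$ and the orders add up to at most $N - 2n(s-1)$ send $\Delta$ to linearly independent polynomials. A similar statement holds in each isotypic component of $\Sn_n$.

In Section \ref{sec:schur}, we apply this to the coefficients $c_{\lambda,\mu}$. If $\lambda$ has $\ell$ rows, then
\begin{align*}
\sum_i i\lambda_i \leq N - 2n(\ell-1) \quad \Longrightarrow \quad s_\lambda(q) \text{ occurs in } \E_n \quad \Longrightarrow \quad \sum_i i\lambda_i \leq N .
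\end{align*}
We bound the multiplicity of $s_\lambda(q)$ from both sides by numbers of semistandard tableaux, and we obtain
\begin{align*}
\log \sum_{\lambda,\mu} c_{\lambda,\mu} \sim \frac32 \left( \frac{\zeta(3)}{4} \right)^{1/3} n^{4/3} .
\end{align*}
In Section \ref{sec:dimension}, we show that
\begin{align*}
\log \frac{\dim \En{d}}{n!} \sim \pi n \sqrt{d/3}
\end{align*}
whenever $d \to \infty$ and $d/n^2 \to 0$. In the stable case $d = n-1$ this says that $\log \dim \En{n-1} \sim \pi n^{3/2}/\sqrt{3}$.

These results fall short of a full solution in two ways. They are asymptotic, and they do not determine the growth rate for any single value $d \geq 3$. Also, $\En{d}$ embeds in the diagonal coinvariant ring in $d$ sets of variables, so our lower bounds hold for that ring, but our upper bounds are proved only for $\En{d}$. We return to these points in Section \ref{sec:future}.

Several of our tools have been used before. The commuting operators come from Haiman's work on two sets of variables \cite{haiman-conjectures, haiman-vanishing}, and a commuting normal form for any number of sets appears in \cite{ercan}. For two sets, N.~Bergeron and Chen used these operators to construct bases of alternants in low degree \cite{bergeron-chen}. Restriction to parametrized curves is the test curve method of \cite{berczi-szenes}. Isolating one term of a determinant with a weight is the idea behind the matching fields of \cite{sz}, and the probabilistic count of partitions is standard \cite{vershik}. What we add is a way of packing a colored partition into the columns of a determinant so that it becomes the only term of least weight.

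\section{Background}
\label{sec:background}

We put $k = d-1$ and index each set of variables by $0, 1, \ldots, n-1$. The sets are $x^{(0)}, x^{(1)}, \ldots, x^{(k)}$. We abbreviate $x^{(0)}_i$ by $x_i$ and $\partial_{x_i}$ by $\partial_i$, and we take $\Delta = \det(x_i^j)_{0 \leq i,j < n}$. For a polynomial $f$, we write $f(\partial)$ for the corresponding differential operator. If $f_0, \ldots, f_{n-1}$ are polynomials in one variable $t$, then
\begin{align}
\label{det}
f_0(\partial_0) \cdots f_{n-1}(\partial_{n-1}) \Delta \big|_{x=0} = \Big( \prod_{j<n} j! \Big) \sum_{\sigma} \sgn(\sigma) \prod_i\, [t^{\sigma(i)}] f_i ,
\end{align}
where $\sigma$ runs over the permutations of $\{0, \ldots, n-1\}$.

Let $H$ be the span of all derivatives of $\Delta$. We use the following classical facts \cite{stanley, haiman-conjectures}. The space $H$ consists of the polynomials in $x$ which are killed by $f(\partial)$ for all symmetric $f$ without constant term, and $\partial_i^n H = 0$. The pairing $(h,h') \mapsto (hh')(\partial)\Delta|_{x=0}$ is perfect on the coinvariant algebra of $\Sn_n$. The space $H$ carries the regular representation, so the irreducible $S^\mu$ occurs $f^\mu = \dim S^\mu$ times. The largest degree in which it occurs is
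\begin{align*}
N_\mu = N - \sum_i \binom{\mu_i}{2} = \sum_{i<j} \mu_i \mu_j .
\end{align*}
To write down a vector of this degree, cut $\{0, \ldots, n-1\}$ into consecutive intervals $I_1, I_2, \ldots$ of sizes $\mu_1, \mu_2, \ldots$, and let $\Delta_{I}$ be the Vandermonde determinant in the $x_i$ with $i \in I$. The product of the $\Delta_{I_b}$ is a Specht polynomial of shape $\mu'$. Hence
\begin{align*}
g_\mu = \Delta_{I_1}(\partial) \Delta_{I_2}(\partial) \cdots \Delta
\end{align*}
generates a copy of $S^\mu$ in degree $N_\mu$. Note that $g_{(1^n)} = \Delta$.

For $1 \leq c \leq k$ and $r \geq 1$, we set
\begin{align*}
E_{c,r} = \sum_i x_i^{(c)} \partial_i^r .
\end{align*}
These operators commute with each other, with the $\partial_i$, and with $\Sn_n$. A \emph{colored partition} $\pi$ is a finite multiset of pairs $(c,r)$, which we call parts of color $c$ and size $r$. We write $|\pi|$ for the sum of the sizes and $E_\pi$ for the product of the corresponding operators. Since $E_\pi$ lowers the degree in $x$ by $|\pi|$, it kills the $S^\mu$-isotypic component of $H$ when $|\pi| > N_\mu$.

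The next lemma is the normal form mentioned in the introduction. We include a proof.

\begin{lemma}
\label{lemma:normal}
The space $\En{d}$ is spanned by the polynomials $E_\pi g$ with $g \in H$. It is stable under $\GL_d$, and setting any one set of variables equal to zero maps it onto its subspace of polynomials in the other sets, which is a copy of $\En{d-1}$.
\end{lemma}

\begin{proof}
Given $g \in H$ and a \emph{curve} $\gamma = (\gamma_0, \ldots, \gamma_k)$ with $\gamma_c \in t\Q[t]$, let $\gamma_* g$ be the polynomial in all $d$ sets of variables which satisfies
\begin{align}
\label{push}
f(\partial)(\gamma_* g) \big|_0 = f\big(\gamma(\partial_0), \ldots, \gamma(\partial_{n-1})\big)\, g \big|_0
\end{align}
for all $f$. On the right, $x_i^{(c)}$ has been replaced by $\gamma_c(\partial_i)$. The polynomial $\gamma_* g$ depends polynomially on $\gamma$ modulo $t^n$. Let $C$ be the span of all the $\gamma_* g$.

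Clearly $\Delta \in C$. Differentiating $\gamma_* g$ by $x_i^{(c)}$ gives $\gamma_*(\gamma_c(\partial_i) g)$. Applying the operator $\sum_i x_i^{(b)} \partial_{x_i^{(c)}}^r$ has the same effect as replacing $\gamma_b$ by $\gamma_b + \epsilon \gamma_c^r$ and taking the coefficient of $\epsilon$. Therefore $\En{d} \subseteq C$.

By Zariski density, the curves with $\gamma_0'(0) \neq 0$ suffice to span $C$. Modulo $t^n$, such a curve is a composition $\tilde\gamma \circ \gamma_0$ with $\tilde\gamma_0 = t$. By \eqref{push}, we have $\gamma_* g = \tilde\gamma_* \tilde g$, where $\tilde g = (\gamma_0)_* g$ is a polynomial in one set of variables. It lies in $H$, because substituting $\gamma_0$ into a symmetric polynomial without constant term produces another one. Finally, if $\gamma_0 = t$ and $\gamma_c = \sum_r \gamma_{c,r} t^r$, then
\begin{align}
\label{exp}
\gamma_* g = \exp\Big( \sum_{c \geq 1,\, r} \gamma_{c,r} E_{c,r} \Big) g .
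\end{align}
So $C$ is spanned by the $E_\pi g$, and these belong to $\En{d}$. This proves that $C = \En{d}$. The remaining statements hold for $C$, since a linear substitution among the sets of variables acts on $\gamma_* g$ by the same linear map on $\gamma$.
\end{proof}

In the same way, \eqref{push} shows that $\En{d}$ is killed by $f(\partial)$ for every $\Sn_n$-invariant $f$ without constant term. This gives its embedding into the diagonal coinvariant ring.

We will also need a counting lemma. Consider commuting generators of positive integer weights $m_1, m_2, \ldots$, and let $P(w)$ be the number of monomials of weight at most $w$. For $\beta > 0$, set
\begin{align*}
Z = \prod_i \frac{1}{1 - e^{-\beta m_i}}, \qquad M = \sum_i \frac{m_i}{e^{\beta m_i} - 1} .
\end{align*}

\begin{lemma}
\label{lemma:count}
We have $P(w) \leq e^{\beta w} Z$. If there are at most $s^2$ generators, then
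\begin{align*}
P(M + 2s/\beta) \geq \tfrac34\, e^{\beta M - 2s} Z .
\end{align*}
\end{lemma}

\begin{proof}
The sum of $e^{-\beta \cdot \text{weight}}$ over all monomials is $Z$, which gives the first inequality. For the second, choose a monomial with probability $e^{-\beta \cdot \text{weight}}/Z$. Its exponents are independent geometric variables. Its weight has mean $M$ and variance at most $s^2/\beta^2$, because $u^2 e^u/(e^u-1)^2 \leq 1$ for $u > 0$. By Chebyshev's inequality, the weight is within $2s/\beta$ of $M$ with probability at least $3/4$. Each monomial in that range has probability at most $e^{-\beta M + 2s}/Z$.
\end{proof}

We note for later use that
\begin{align}
\label{zeta}
-\sum_{m \geq 1} \log(1 - e^{-\beta m}) \leq \frac{\zeta(2)}{\beta}, \qquad -\sum_{m \geq 1} m \log(1 - e^{-\beta m}) \leq \frac{\zeta(3)}{\beta^2} .
\end{align}
Both follow by expanding the logarithm and summing over $m$ first.

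\section{Independence of polarization operators}
\label{sec:free}

\subsection{Statements}
\label{ssec:statements}

Our main result holds for any number of colors, and its bound does not involve that number.

\begin{thm}
\label{thm:free}
Let $\mu \vdash n$ and $s \geq 1$. The polynomials $E_\pi g_\mu$, where $\pi$ runs over the colored partitions with parts of size at most $s$ and
\begin{align*}
|\pi| \leq N_\mu - 2n(s-1),
\end{align*}
are linearly independent.
\end{thm}

Since $E_\pi g_\mu = 0$ for $|\pi| > N_\mu$, the theorem is sharp for $s = 1$, and it is sharp up to a factor $1 - o(1)$ whenever $ns = o(N_\mu)$.

For slowly growing $d$, the factor $n!$ is larger than the number of colored partitions, and we will need a variant which detects it.

\begin{prop}
\label{prop:labeled}
Let $1 \leq L < n$, and let $r_L \geq r_{L+1} \geq \ldots \geq r_{n-1}$ be positive integers with $r_j \leq j$. Set
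\begin{align*}
n_r = \#\{j : r_j = r\}, \qquad M_r = \sum_{j :\, r_j = r} \left( \lfloor j/r \rfloor - 1 \right) .
\end{align*}
Then
\begin{align*}
\dim \En{d} \geq \frac{L!\,(n-L)!}{\prod_r n_r!} \prod_r \binom{M_r + k}{k} .
\end{align*}
\end{prop}

Both proofs construct linear functionals which are triangular with respect to
\begin{align*}
\cost(\pi) = \sum_{(c,r) \in \pi} r^2 .
\end{align*}
To describe them, fix a monomial
\begin{align}
\label{test}
m = \prod_i x_i^{e_i}\, x_i^{(c_{i,1})} \cdots x_i^{(c_{i,b_i})}
\end{align}
with $c_{i,p} \geq 1$. Let $g \in H$. By \eqref{push} and \eqref{exp}, the number $m(\partial) E_{\pi'} g|_0$ is a positive multiple of the coefficient of $\prod_{(c,r) \in \pi'} \gamma_{c,r}$ in
\begin{align}
\label{pairing}
\prod_i \partial_i^{e_i}\, \gamma_{c_{i,1}}(\partial_i) \cdots \gamma_{c_{i,b_i}}(\partial_i)\; g \Big|_0 .
\end{align}
A term in the expansion of \eqref{pairing} is specified by choosing a size $\rho_{i,p} \geq 1$ for each factor $\gamma_{c_{i,p}}$. It contributes to the colored partition $\pi' = \{(c_{i,p}, \rho_{i,p})\}$, and it differentiates $g$ exactly $e_i + \sum_p \rho_{i,p}$ times in $x_i$.

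\subsection{Proof of Theorem \ref{thm:free}}
\label{ssec:proof}

For $i \in I_b$, let $w_0(i) = \max I_b - i$. Thus $w_0$ is the decreasing bijection from each $I_b$ to $\{0, \ldots, \mu_b - 1\}$. We give each index $i \notin I_1$ the \emph{capacity}
\begin{align*}
\kappa_i = i - w_0(i) .
\end{align*}
If $i \in I_b$ with $b \geq 2$, then $\kappa_i \geq \mu_1 - \mu_b + 1 > 0$ and $\kappa_i \leq n-1$. The capacities in $I_b$ add up to $\mu_b(\mu_1 + \ldots + \mu_{b-1})$, so all of the capacities add up to $N_\mu$.

Given $\pi$, we visit the indices $i \notin I_1$ in increasing order and do the following.
\begin{enumerate}
\item Let $r_i$ be the largest size of a part which has not been placed, or let $r_i = 1$ if no part remains.
\item Place at $i$ as many of the remaining parts of size $r_i$ as possible, subject to their total size being at most $\kappa_i$.
\item Let $b_i$ be the number of parts placed at $i$, let $c_{i,1}, \ldots, c_{i,b_i}$ be their colors, and let $e_i = \kappa_i - b_i r_i$.
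\end{enumerate}
The sequence $r_i$ is weakly decreasing. We set $e_i = b_i = 0$ for $i \in I_1$ and let $m_\pi$ be the monomial \eqref{test}. For example, let $\mu = (1^6)$, so that $\kappa_i = i$, and let
\begin{align*}
\pi = \{(1,3), (1,2), (2,2), (1,1), (2,1), (2,1)\} .
\end{align*}
Nothing fits at $i = 1, 2$. The part of size $3$ goes to $i = 3$, the parts of size $2$ go to $i = 4$, and the rest go to $i = 5$. We obtain
\begin{align*}
m_\pi = x_1 \cdot x_2^2 \cdot x_3^{(1)} \cdot x_4^{(1)} x_4^{(2)} \cdot x_5^2\, x_5^{(1)} \big(x_5^{(2)}\big)^2 .
\end{align*}

\begin{lemma}
\label{lemma:pack}
If $\pi$ satisfies the hypotheses of Theorem \ref{thm:free}, then every part of $\pi$ is placed.
\end{lemma}

\begin{proof}
Suppose that some part is left over. At each index, either $e_i < r_i \leq s$ or the parts of size $r_i$ are used up. The second case happens at most $s-1$ times, because some size is never used up, and in that case $e_i \leq n-1$. The parts that were placed therefore have total size
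\begin{align*}
N_\mu - \sum_i e_i \geq N_\mu - n(s-1) - (s-1)(n-1) \geq |\pi| ,
\end{align*}
which is a contradiction.
\end{proof}

\begin{lemma}
\label{lemma:triangular}
Suppose that every part of $\pi$ is placed. Then $m_\pi(\partial) E_\pi g_\mu|_0 \neq 0$, while $m_\pi(\partial) E_{\pi'} g_\mu|_0 = 0$ for every $\pi' \neq \pi$ with $\cost(\pi') \leq \cost(\pi)$.
\end{lemma}

\begin{proof}
We expand \eqref{pairing} for $g = g_\mu$, using \eqref{det} and the expansions of the $\Delta_{I_b}$. A nonzero term consists of sizes $\rho_{i,p}$, a permutation $\sigma$, and a function $w$ which maps each $I_b$ bijectively to $\{0, \ldots, \mu_b - 1\}$, subject to
\begin{align}
\label{slots}
e_i + \sum_p \rho_{i,p} = \sigma(i) - w(i) \quad \text{for all } i .
\end{align}
Up to a common positive factor, its value is $\sgn(\sigma) \sgn(w)$, where $\sgn(w)$ is the product of the signs of the bijections.

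For $i \in I_1$, equation \eqref{slots} says that $\sigma(i) = w(i)$. So $\sigma$ preserves $I_1$ and its complement. For $i \notin I_1$, we subtract $e_i + b_i r_i = i - w_0(i)$ from \eqref{slots} and get
\begin{align*}
\sum_p (\rho_{i,p} - r_i) = (\sigma(i) - i) + (w_0(i) - w(i)) .
\end{align*}
Now we use $\rho^2 - r^2 = (\rho - r)^2 + 2r(\rho - r)$. If the term contributes to $\pi'$, then
\begin{align}
\label{key}
\cost(\pi') - \cost(\pi) = \sum_{i,p} (\rho_{i,p} - r_i)^2 &+ 2 \sum_{i \notin I_1} r_i (\sigma(i) - i) \\
\nonumber
&+ 2 \sum_{i \notin I_1} r_i (w_0(i) - w(i)) .
\end{align}
Since $r_i$ is weakly decreasing, the rearrangement inequality shows that $\sum r_i \sigma(i)$ is minimized by the identity and that $\sum r_i w(i)$ is maximized by $w_0$. All three sums in \eqref{key} are therefore nonnegative. If $\cost(\pi') \leq \cost(\pi)$, then $\rho_{i,p} = r_i$ for all $i$ and $p$, and hence $\pi' = \pi$.

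It remains to check that the terms with $\rho_{i,p} = r_i$ do not cancel. For these terms,
\begin{align}
\label{equal}
\sigma(i) - w(i) = i - w_0(i) \quad \text{for all } i \notin I_1 .
\end{align}
Summing over $I_b$ gives $\sum_{i \in I_b} \sigma(i) = \sum_{i \in I_b} i$. Since $I_2$ consists of the smallest indices outside $I_1$, this forces $\sigma(I_2) = I_2$. In the same way, $\sigma$ preserves $I_3, I_4, \ldots$ in turn. Within $I_b$, at the first index $i$, the right-hand side of \eqref{equal} is the smallest value of $\sigma$ minus the largest value of $w$. So $\sigma(i) = i$ and $w(i) = w_0(i)$. We remove this index and repeat the argument, and we find that $\sigma$ is the identity and $w = w_0$ outside $I_1$. On $I_1$ we have $\sigma = w$, which leaves $\mu_1!$ terms, all of the same sign.
\end{proof}

To finish the proof of Theorem \ref{thm:free}, suppose that there is a nontrivial linear relation among the $E_\pi g_\mu$. Choose $\pi$ of maximal cost among those with a nonzero coefficient. By Lemmas \ref{lemma:pack} and \ref{lemma:triangular}, applying $m_\pi(\partial)$ and evaluating at zero leaves exactly one nonzero term, which is impossible. \qed

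\subsection{Proof of Proposition \ref{prop:labeled}}
\label{ssec:labeled}

Let $h_1, \ldots, h_{L!}$ be homogeneous polynomials in $x_0, \ldots, x_{L-1}$ which give a basis for the coinvariant algebra of $\Sn_L$. Let $h_1^*, \ldots, h_{L!}^*$ give the dual basis for the pairing of Section \ref{sec:background}, with $h_a^*$ homogeneous of degree $\binom{L}{2} - \deg h_a$. We consider the polynomials
\begin{align*}
F_{a,\delta,\pi} = h_a(\partial)\, \partial_L^{\delta_L} \cdots \partial_{n-1}^{\delta_{n-1}}\, E_\pi \Delta \in \En{d},
\end{align*}
where $\delta$ is any rearrangement of $(r_L, \ldots, r_{n-1})$ and $\pi$ is any colored partition with at most $M_r$ parts of size $r$ for each $r$. The number of triples $(a,\delta,\pi)$ is the bound in the proposition, so it is enough to show that these polynomials are linearly independent.

Fix a triple. Choose a permutation $\tau$ of $\{L, \ldots, n-1\}$ with $\delta_i = r_{\tau(i)}$. By the definition of $M_r$, we can distribute the parts of $\pi$ among the indices $i \geq L$ so that $i$ receives $b_i \leq \lfloor \tau(i)/\delta_i \rfloor - 1$ parts, all of size $\delta_i$. We put $e_i = \tau(i) - (b_i+1)\delta_i$, which is nonnegative, and we let $m$ be the product of the factors in \eqref{test} with $i \geq L$. We claim that the functional
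\begin{align*}
\phi(F) = h_a^*(\partial)\, m(\partial) F \big|_0
\end{align*}
is nonzero on $F_{a,\delta,\pi}$, and that it kills every other $F_{a',\delta',\pi'}$ for which
\begin{align*}
(\deg h_{a'}, \cost(\pi')) \leq (\deg h_a, \cost(\pi))
\end{align*}
in lexicographic order. Independence then follows as before.

We expand $\phi(F_{a',\delta',\pi'})$ by \eqref{det}. In a nonzero term, $\sigma(0) + \ldots + \sigma(L-1)$ equals the degree of $h_a^* h_{a'}$. If $\deg h_{a'} < \deg h_a$, this degree is less than $\binom{L}{2}$, and there are no such terms. If the degrees agree, then $\sigma$ preserves $\{0, \ldots, L-1\}$ and the sum factors. The factor coming from the first $L$ indices is nonzero exactly when $a' = a$. In the other factor, a nonzero term satisfies $e_i + \delta'_i + \sum_p \rho_{i,p} = \sigma(i)$, that is,
\begin{align*}
(\delta_i' - \delta_i) + \sum_p (\rho_{i,p} - \delta_i) = \sigma(i) - \tau(i) \quad \text{for all } i \geq L .
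\end{align*}
Since $\delta$ and $\delta'$ have the same sum of squares, we obtain
\begin{align*}
\cost(\pi') - \cost(\pi) = \sum_{i,p} (\rho_{i,p} - \delta_i)^2 + \sum_i (\delta_i' - \delta_i)^2 + 2 \sum_i r_{\tau(i)} (\sigma(i) - \tau(i)) .
\end{align*}
The last sum is nonnegative by the rearrangement inequality. So if $\cost(\pi') \leq \cost(\pi)$, we must have $\rho_{i,p} = \delta_i$ and $\delta' = \delta$. Then $\pi' = \pi$ and $\sigma = \tau$ on the indices $i \geq L$. There is exactly one such term, which proves the claim. \qed

\section{Applications to the Schur expansion}
\label{sec:schur}

Let $K_\lambda(s,w)$ be the number of semistandard Young tableaux of shape $\lambda$ whose entries are at most $s$ and add up to at most $w$. We allow $s = \infty$. The operators $E_{c,r}$ with $r \leq s$ span a $\GL_k$-module $\Q^k \otimes \Q^s$. By the Cauchy identity \cite{macdonald}, if $k \geq \ell(\lambda)$, then $K_\lambda(s,w)$ is the multiplicity of the irreducible $\GL_k$-module indexed by $\lambda$ in
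\begin{align*}
U(s,w) = \text{the part of } \Sym(\Q^k \otimes \Q^s) \text{ of weight at most } w ,
\end{align*}
where the $r$th basis vector of $\Q^s$ has weight $r$. Theorem \ref{thm:free} says that $U(s, N_\mu - 2n(s-1))$ acts injectively on $g_\mu$.

\subsection{Multiplicities}
\label{ssec:multiplicities}

We write $c_\lambda = \sum_\mu c_{\lambda,\mu} f^\mu$ for the coefficient of $s_\lambda(q)$ in the Hilbert series of $\En{d}$.

\begin{thm}
\label{thm:multiplicity}
For all $\lambda$, $\mu \vdash n$, and $s \geq 1$, we have $c_{\lambda,\mu} \leq f^\mu K_\lambda(\infty, N_\mu)$ and
\begin{align*}
\frac{1}{n!}\, K_\lambda\big(s, N - 2n(s-1)\big) \leq c_\lambda \leq n!\, K_\lambda(\infty, N) .
\end{align*}
\end{thm}

\begin{proof}
Take $k \geq \ell(\lambda)$, and let $\E^0$ be the space of polynomials in $\En{k+1}$ which do not involve $x$. By Lemma \ref{lemma:normal}, $\E^0$ is a copy of $\En{k}$, so the coefficients $c_{\lambda,\mu}$ describe it as a $\GL_k \times \Sn_n$-module. By the same lemma, the $S^\mu$-isotypic component of $\En{k+1}$ is a quotient of $U(\infty, N_\mu) \otimes (S^\mu)^{\oplus f^\mu}$. This gives the first inequality. The upper bound for $c_\lambda$ follows from $\sum_\mu (f^\mu)^2 = n!$.

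For the lower bound, let $h$ run over $n!$ polynomials which give a basis for the coinvariant algebra in $x$. The map
\begin{align*}
\En{k+1} \to (\E^0)^{\oplus n!}, \qquad F \mapsto \big( h(\partial) F|_{x=0} \big)_h
\end{align*}
commutes with $\GL_k$. Every $F \in \En{k+1}$ is killed by the symmetric polynomials in the $\partial_i$ without constant term. So if $F$ maps to zero, then all of its derivatives in $x$ vanish at $x = 0$, and $F = 0$. By Theorem \ref{thm:free} with $\mu = (1^n)$, the source of this injective map contains a copy of $U(s, N - 2n(s-1))$.
\end{proof}

The smallest possible sum of the entries in a semistandard tableau of shape $\lambda$ is $\sum_i i \lambda_i$, and it is attained with entries at most $\ell(\lambda)$. This has the following consequence.

\begin{cor}
\label{cor:support}
Let $\lambda$ be a nonempty partition. If $c_{\lambda,\mu} \neq 0$, then $\sum_i i\lambda_i \leq N_\mu$. Conversely, if $\sum_i i \lambda_i \leq N - 2n(\ell(\lambda)-1)$, then $c_{\lambda,\mu} \neq 0$ for some $\mu \vdash n$.
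\end{cor}

For instance, the tables in \cite{bergeron-modules} show that $s_{(15)}$, $s_{(9,3)}$, $s_{(6,3,1)}$, and $s_{(1^5)}$ all occur in the coefficient of $s_{(1^6)}(z)$ in $\E_6$. Each of them attains the bound $\sum_i i\lambda_i = 15$.

\subsection{The number of terms}
\label{ssec:terms}

Next we count the Schur functions, with multiplicity, in the coefficient of $s_\mu(z)$.

\begin{thm}
\label{thm:terms}
Fix $\epsilon > 0$. As $n \to \infty$, uniformly over $\mu \vdash n$ with $\mu_1 \leq (1-\epsilon)n$,
\begin{align*}
\log \sum_\lambda c_{\lambda,\mu} \sim \frac32\, \zeta(3)^{1/3} N_\mu^{2/3} .
\end{align*}
Moreover,
\begin{align*}
\log \sum_{\lambda,\mu} c_{\lambda,\mu} \sim \frac32 \left( \frac{\zeta(3)}{4} \right)^{1/3} n^{4/3} .
\end{align*}
\end{thm}

\begin{proof}
We use the identity \cite[I.5, Example 4]{macdonald}
\begin{align*}
\sum_\lambda s_\lambda(v, v^2, \ldots, v^s) = \prod_{i \leq s} \frac{1}{1 - v^i} \prod_{i < j \leq s} \frac{1}{1 - v^{i+j}} .
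\end{align*}
It shows that $\sum_\lambda K_\lambda(s,w)$ is the number of monomials of weight at most $w$ in generators of weights $i$ and $i+j$, for $i \leq s$ and $i < j \leq s$ respectively.

The hypothesis on $\mu$ gives $\epsilon n^2/2 \leq N_\mu \leq n^2/2$. Define $\beta$ by $N_\mu = \zeta(3)/\beta^3$, so that $1/\beta$ has order $n^{2/3}$. Our goal is the estimate $\frac32 \zeta(3)/\beta^2$, which has order $n^{4/3}$. In particular, factors of size $e^{O(n \log n)}$ are negligible.

When $s = \infty$, there are at most $(m+1)/2$ generators of weight $m$. Theorem \ref{thm:multiplicity}, Lemma \ref{lemma:count}, and \eqref{zeta} give
\begin{align*}
\log \sum_\lambda c_{\lambda,\mu} \leq \log n! + \beta N_\mu + \frac{\zeta(3)}{2\beta^2} + \frac{\zeta(2)}{2\beta} = \Big( \frac32 + o(1) \Big) \frac{\zeta(3)}{\beta^2} .
\end{align*}

For the lower bound, fix $K > 1$ and set $k = s = \lfloor K/\beta \rfloor$ and $w = N_\mu - 2n(s-1)$. Since $ns = O(n^{5/3})$, we have $w \sim N_\mu$. The polynomial $g_\mu$ generates a copy of $S^\mu$, so Theorem \ref{thm:free} embeds $U(s,w)$ into $\Hom_{\Sn_n}(S^\mu, \En{k+1})$ as a $\GL_k$-module. The module $U(s,w)$ has $\sum_\lambda K_\lambda(s,w)$ irreducible constituents. An irreducible polynomial $\GL_{k+1}$-module of degree at most $N$ restricts to $\GL_k$ without multiplicities. The number of constituents of the restriction is thus at most the number of partitions of size at most $N$, which is $e^{O(n)}$. Therefore
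\begin{align}
\label{restrict}
\sum_\lambda c_{\lambda,\mu} \geq e^{-O(n)} \sum_\lambda K_\lambda(s,w) .
\end{align}
We apply Lemma \ref{lemma:count} to the generators of weight $i+j$ with $i < j \leq s$. Riemann sums give $\beta^2 \log Z \to A_K$ and $\beta^3 M \to B_K$, where
\begin{align*}
A_K = -\frac12 \int_0^K \!\! \int_0^K \log(1 - e^{-u-v})\, du\, dv, \qquad B_K = \frac12 \int_0^K \!\! \int_0^K \frac{u+v}{e^{u+v}-1}\, du\, dv .
\end{align*}
These increase strictly to $\zeta(3)/2$ and $\zeta(3)$ as $K \to \infty$. Because $B_K < \zeta(3)$ and $s/\beta = O(\beta^{-2})$, we have $M + 2s/\beta \leq w$ for large $n$. Hence the logarithm of \eqref{restrict} is at least $(A_K + B_K + o(1))/\beta^2$. Letting $K \to \infty$ proves the first statement.

For the second statement, the lower bound comes from $\mu = (1^n)$. The upper bound follows from $\sum_\mu c_{\lambda,\mu} \leq c_\lambda \leq n!\, K_\lambda(\infty,N)$ and the estimate above with $N_\mu = N$.
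\end{proof}

\section{The dimension}
\label{sec:dimension}

Let $\mathcal{A}_n^{\langle d \rangle}$ be the space of alternating polynomials in $\En{d}$. For $d = 2$, its Hilbert series is the $q,t$-Catalan number.

\begin{thm}
\label{thm:dimension}
If $d \to \infty$ and $d/n^2 \to 0$, then
\begin{align*}
\log \frac{\dim \En{d}}{n!} \sim \log \dim \mathcal{A}_n^{\langle d \rangle} \sim \pi n \sqrt{d/3} .
\end{align*}
\end{thm}

There is no lower limit on the rate at which $d$ grows. So the theorem also says that, for a large fixed $d$, both the lower and the upper limit of $\frac1n \log(\dim \En{d}/n!)$ as $n \to \infty$ have the form $(1 + o_d(1))\, \pi \sqrt{d/3}$.

\begin{proof}
Define $\theta$ by $k\, \zeta(2)\, \theta^2 = N$. The hypotheses say that $\theta \to \infty$ and $\theta/n \to 0$. We have
\begin{align*}
2 \zeta(2)\, k \theta = 2\sqrt{\zeta(2)\, k N} \sim \pi n \sqrt{d/3} .
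\end{align*}

Let $P$ be the number of colored partitions with $|\pi| \leq N$. Lemma \ref{lemma:normal} gives $\dim \En{d} \leq n!\, P$. It also gives $\dim \mathcal{A}_n^{\langle d \rangle} \leq P$, since the only alternants in $H$ are the multiples of $\Delta$. By Lemma \ref{lemma:count} with $\beta = 1/\theta$ and by \eqref{zeta},
\begin{align*}
\log P \leq N/\theta + k \zeta(2) \theta = 2 \zeta(2)\, k\theta .
\end{align*}
This proves both upper bounds.

For the lower bounds, fix $K > 1$ and set $s = \lfloor K\theta \rfloor$ and $u = \lceil \theta/K \rceil$. Note that $ns = o(N)$. For $u < r \leq s$, let
\begin{align*}
m_r = \left\lfloor \frac{k}{e^{r/\theta} - 1} \right\rfloor ,
\end{align*}
so that $1 \leq m_r \leq Kk$ once $k$ is large. The function $y/(e^y-1)$ is decreasing and has integral $\zeta(2)$ over $(0,\infty)$. Hence there is an $\eta > 0$, depending only on $K$, such that
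\begin{align}
\label{room}
\sum_r r m_r \leq k\theta^2 \int_{1/K}^K \frac{y\, dy}{e^y - 1} \leq (1-\eta) N .
\end{align}
The number of colored partitions with at most $m_r$ parts of size $r$ for $u < r \leq s$, and with no other parts, is
\begin{align*}
\Pi = \prod_{u < r \leq s} \binom{m_r + k}{k} .
\end{align*}
By Stirling's formula, $\log \binom{m_r+k}{k} = k\, \psi(r/\theta) + o(k)$ uniformly in $r$, where
\begin{align*}
\psi(y) = \frac{y}{e^y-1} - \log(1 - e^{-y}), \qquad \int_0^\infty \psi(y)\, dy = 2\zeta(2) .
\end{align*}
Therefore
\begin{align}
\label{entropy}
\log \Pi = k\theta \left( \int_{1/K}^K \psi(y)\, dy + o(1) \right) .
\end{align}
By \eqref{room}, all of these colored partitions eventually satisfy the hypotheses of Theorem \ref{thm:free} with $\mu = (1^n)$. Thus $\dim \mathcal{A}_n^{\langle d \rangle} \geq \Pi$, and letting $K \to \infty$ proves the statement about alternants.

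For the whole space, we use Proposition \ref{prop:labeled} with $L = 2s$. We go through the sizes $r = s, s-1, \ldots, u+1$ and assign $r_j = r$ to consecutive indices $j$, starting from $j = L$, until $M_r \geq m_r$. Each index adds at least $1$ to $M_r$, so $n_r \leq m_r \leq Kk$.

We claim that the indices do not run out. An index $j$ of size $r$ adds at least $j - 2s$ to $rM_r$. If we leave out the last index of each completed size, the contributions of size $r$ add up to less than $rm_r$. So running out of indices would imply
\begin{align*}
\sum_r r m_r \geq \sum_{j=L}^{n-1} (j - 2s) - sn = N - O(ns),
\end{align*}
which contradicts \eqref{room}.

To the remaining indices we assign the sizes $u, u-1, \ldots, 1$ in weakly decreasing order, using each size at most $\lceil n/u \rceil$ times. This number is $O(\sqrt{k})$, so it is eventually at most $Kk$. We now have $\prod_r n_r! \leq (Kk)^n$ and $L!\,(n-L)! \geq 2^{-n} n!$. Proposition \ref{prop:labeled} gives
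\begin{align*}
\dim \En{d} \geq n!\, (2Kk)^{-n}\, \Pi .
\end{align*}
Since $k\theta$ has order $n\sqrt{k}$, the term $n \log(2Kk)$ is $o(k\theta)$. We conclude by applying \eqref{entropy} and letting $K \to \infty$.
\end{proof}

When $d$ grows faster than $\log^2 n$, the factor $n!$ is absorbed by the error term. In particular, we obtain the size of the space in the first case where the whole character is visible.

\begin{cor}
\label{cor:stable}
As $n \to \infty$,
\begin{align*}
\dim \En{n-1} = \exp\left( \Big( \frac{\pi}{\sqrt3} + o(1) \Big) n^{3/2} \right) .
\end{align*}
The diagonal coinvariant ring of $\Sn_n$ in $n-1$ sets of variables has at least this dimension.
\end{cor}

\section{Future work}
\label{sec:future}

We close with three questions which our methods leave open.

The first concerns the diagonal coinvariant ring. Every $\GL_d$-type $\lambda$ in $\En{d}$ satisfies $\sum_i i\lambda_i \leq N$, but our proof of this depends on Lemma \ref{lemma:normal}. Does the inequality hold in the coinvariant ring as well? If it does, then Corollary \ref{cor:support} describes the types which occur in that ring with the same precision.

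The second concerns fixed $d$. In this case the parts that matter have size comparable to $n$, and the capacity which is wasted in Lemma \ref{lemma:pack} is no longer negligible. It would be interesting to know whether $(\dim \En{d}/n!)^{1/n}$ converges for each $d \geq 3$, and to find the limit.

Finally, for $d = 2$ the weighted sum over Tesler matrices in \cite{haglund} gives the Hilbert series exactly. Our upper bounds count a related kind of object, namely colored partitions of bounded size, with no signs or weights. Theorem \ref{thm:free} shows that a relation among the operators must involve either a part of large order or nearly all of the available degree. One could hope to organize these relations into a signed formula in $d$ parameters which specializes to the Tesler functions of \cite{wilson}.

\end{document}
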